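# A short proof of Looijenga's connectivity theorem for complexes of separating curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga proved that the complex of separating curves of a closed or once-punctured surface of genus $g$ is $(g-3)$-connected, and that its analogue for a partitioned surface with at least two punctures is $(g-2)$-connected. We give an elementary proof of both statements. It has one induction on surfaces, in which no partitions occur, and it does not use Harer's theorem on the connectivity of the curve complex.

## 1. Introduction

Let $S$ be a compact connected oriented surface of genus $g$ with $n$ boundary circles and $\chi(S)<0$. Using punctures instead of boundary circles gives the same complexes of curves. A *curve* is an embedded circle in the interior that bounds no disc. It is *peripheral* if it is isotopic to a boundary circle.

The vertices of $\mathcal C_{\rm sep}(S)$ are the isotopy classes of nonperipheral separating curves. Here, and in all complexes of curves or arcs below, a finite set of vertices is a simplex if it has pairwise disjoint representatives. For a partition $P$ of the set of boundary circles, $\mathcal C(S,P)\subset\mathcal C_{\rm sep}(S)$ is the full subcomplex on the curves that separate no two members of the same part of $P$. As usual, $(-1)$-connected means nonempty, and being $c$-connected is no condition when $c\le -2$.

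**Theorem** (Looijenga [8]).

1. *If $n\le 1$, then $\mathcal C_{\rm sep}(S)$ is $(g-3)$-connected.*
2. *If $g\ge1$ and $n\ge 2$, then $\mathcal C(S,P)$ is $(g-2)$-connected for every $P$.*

### Previous work

For closed surfaces, Farb and Ivanov [2] announced connectedness for $g\ge3$. Putman [11] gave a proof of this and proved simple connectivity for $g\ge4$. He also reported an unpublished bound $\lfloor (g-3)/2\rfloor$ of Hatcher and Vogtmann.

To my knowledge, Looijenga's is the only previous proof of the full theorem. It has three ingredients:

- Harer's theorem [5] that the whole curve complex is highly connected.
- A simultaneous induction on (1) and (2), over all $(g,n)$ and all partitions, with two constructions of induced partitions on cut surfaces.
- An analysis of forgetting a puncture, using a refined partition, auxiliary subcomplexes and a retraction defined by surgery.

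### What is new

The bounds are Looijenga's; the contribution here is the proof. It drops Harer's theorem, the simultaneous induction and the induced partitions, and it replaces the third ingredient by one surgery on arcs. No connectivity theorem for a complex of curves or arcs is quoted.

The simplification comes from the choice of inductive statement. Let $S$ now be any compact oriented surface with no closed component. It may be disconnected, and its genus is the sum of the genera of its components. A *cap* is a compact connected subsurface of the interior of $S$ with exactly one boundary circle. A *bounding curve* is the boundary of a cap of positive genus. Let $B(S)$ be the complex of isotopy classes of bounding curves, **with peripheral curves allowed**.

**Proposition.** *If $S$ has genus $g$ and no closed component, then $B(S)$ is $(g-2)$-connected.*

We prove this by cutting along arcs. Cutting along $k+1$ arcs loses at most $k+1$ units of genus, and at most $k$ if one of the arcs joins two different boundary circles. These two counts give the bounds $g-3$ and $g-2$.

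### Sources of the ideas

Lemma 1 is the standard link argument, used in [8] and formulated generally in [7, §2.1]. The surgery in Lemma 3 is Hatcher's [6]. The way we puncture a closed surface appears in Rafi and Schleimer [12, §2].

Galatius, Kupers and Randal-Williams [4, §4] studied a poset of separating arcs by comparing it with an arc complex and inducting on the cut surface. Minahan [10] used a similar comparison for a complex of splitting curves. We follow that strategy. Their arguments rely on connectivity theorems for complexes of *nonseparating* arc systems. We allow arc systems that disconnect the surface, which makes the arc complexes contractible for an elementary reason. This costs nothing, because $B$ turns disjoint unions into joins.

## 2. Preliminaries

Besides the classification of surfaces and elementary homotopy theory, we use three standard facts. A properly embedded arc is *essential* if it is not homotopic, rel endpoints, into the boundary. Isotopies of arcs may move endpoints along the boundary.

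- **(F1)** The join of an $(a-2)$-connected complex and a $(b-2)$-connected complex is $(a+b-2)$-connected [9, §2].
- **(F2)** Give a connected surface with $\chi<0$ a hyperbolic metric with geodesic boundary. Each isotopy class of nonperipheral curves or essential arcs has a unique geodesic representative, taken orthogonal to the boundary in the case of arcs. Distinct classes with disjoint representatives have disjoint geodesics [3, §1.2].
- **(F3)** Two transverse isotopic curves that meet form a bigon, and two disjoint isotopic curves cobound an annulus [1, §2], [3, §1.2].

When we cut along a simplex, or ask that something miss it, we use its geodesic representatives.

On a connected surface with boundary, a curve is bounding exactly when it separates and has the whole boundary on one side. This gives two properties of $B(S)$ for connected $S$ with $g\ge1$.

- **(B1)** If $n=1$, then $B(S)$ is the cone on $\mathcal C_{\rm sep}(S)$, with the peripheral curve as apex.
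- **(B2)** If $n\ge2$, then no bounding curve is peripheral, and $B(S)$ is a full subcomplex of every $\mathcal C(S,P)$.

Let $Y$ be a full subcomplex of a simplicial complex $Z$. For a simplex $\sigma$ of $Z$ with no vertex in $Y$, put $Y_\sigma=Y\cap\operatorname{Link}_Z(\sigma)$.

**Lemma 1.** *Suppose that $Y_\sigma$ is $(c-\dim\sigma)$-connected for every nonempty simplex $\sigma$ with no vertex in $Y$. Then $Y$ is $c$-connected if and only if $Z$ is.*

*Proof.* Let $Z_k$ consist of the simplices with at most $k$ vertices outside $Y$. Thus $Z_0=Y$ and $\bigcup_k Z_k=Z$. We obtain $Z_{k+1}$ from $Z_k$ by attaching $\sigma*Y_\sigma$ along $\partial\sigma*Y_\sigma$, for each $k$-simplex $\sigma$ with no vertex in $Y$. The first join is a cone on the second, and the second is $c$-connected by (F1). Up to homotopy, coning off $c$-connected subcomplexes attaches only cells of dimension at least $c+2$. This does not affect $c$-connectedness. ∎

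Write $S_\sigma$ for the compact surface obtained by cutting $S$ along $\sigma$. Its interior is $\operatorname{int}(S)\setminus\sigma$.

**Lemma 2.** *Let $S$ be connected with nonempty boundary. Let $\sigma$ be a finite union of disjoint curves and properly embedded arcs, none of which lies in a cap. Then $B(S_\sigma)$ maps isomorphically onto the subcomplex of $B(S)$ whose simplices have representatives missing $\sigma$.*

*Proof.* By hypothesis, a cap whose boundary misses $\sigma$ misses $\sigma$ altogether. So the bounding curves of $S_\sigma$ are exactly the bounding curves of $S$ that miss $\sigma$.

It remains to show that two such curves $a,b$ that are isotopic in $S$ are isotopic in $S_\sigma$. Make them transverse. By (F3), we can move $a$ to $b$ across a sequence of bigons and then an annulus. Each bigon is a cap whose boundary misses $\sigma$, and the annulus lies in the cap bounded by one of its two boundary curves. So all these regions miss $\sigma$. ∎

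## 3. Comparing curves with arcs

In this section $S$ is connected, $g\ge1$ and $n\ge1$. Fix boundary circles $\partial_0,\partial_1$, **distinct if $n\ge2$**. An *admissible arc* is an essential arc from $\partial_0$ to $\partial_1$.

Let $Z$ be the complex whose vertices are the isotopy classes of admissible arcs and of nonperipheral bounding curves. Let $A$ and $Y$ be its full subcomplexes on the arcs and on the curves, respectively. By (B1) and (B2),
$$
Y=\mathcal C_{\rm sep}(S)\ \text{ if } n=1,\qquad Y=B(S)\ \text{ if } n\ge2 .
$$
For a simplex $\tau$ of $Y$, the complex $A_\tau$ consists of the systems of admissible arcs that miss $\tau$. We put $A_\emptyset=A$.

**Lemma 3.** *If $\tau$ is empty or is a simplex of $Y$, then $A_\tau$ is contractible.*

*Proof.* First we find an admissible arc $w$ missing $\tau$.

- If $n\ge2$, each curve of $\tau$ separates $S$ and has $\partial_0$ and $\partial_1$ on the same side. So these circles lie in one component of $S\setminus\tau$, and we join them there.
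- If $n=1$ and $\tau=\emptyset$, take a nonseparating arc.
- If $n=1$ and $\tau\ne\emptyset$, follow an embedded path from $\partial S$ until it is about to meet $\tau$, go once around that curve, and return alongside the path. The curve has positive genus on both sides. Hence so does the arc, which is therefore essential.

By Whitehead's theorem, it now suffices to contract each finite subcomplex $K\subset A_\tau$ inside $A_\tau$. A *drawing* of $K$ assigns to each vertex $v$ an admissible arc $a_v$ missing $\tau$, so that adjacent vertices get disjoint arcs. We also require general position: the $a_v$ meet $w$ transversely at interior points, and no point of $w$ lies on two of them.

A drawing defines a simplicial map $K\to A_\tau$ by $v\mapsto[a_v]$. The inclusion arises in this way, from slightly perturbed geodesics. We show that the map of any drawing is null-homotopic, by reducing the total number of crossings with $w$. If there are no crossings, the image lies in the star of $[w]$ and we are done.

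Otherwise, follow $w$ from an endpoint on $\partial_1$ to the first crossing $p$, say with $a_v$. Call this segment $w_0$. The frontier of a thin regular neighbourhood of the tripod $a_v\cup w_0$ consists of a parallel copy of $a_v$ and two further arcs $a',a''$. Each of these two follows one half of $a_v$ to $p$ and then follows $w_0$ to $\partial_1$.

One of $a',a''$ is admissible. If $\partial_0\ne\partial_1$, take the one that starts on $\partial_0$. If $\partial_0=\partial_1$, they cannot both be inessential, since, up to sliding endpoints along $\partial S$, the arc $a_v$ is homotopic to $a'$ followed by the reverse of $a''$.

Say $a'$ is admissible. It misses $\tau$ and $a_v$. It also misses every $a_u$ that is disjoint from $a_v$, because $w_0$ meets no $a_u$ with $u\neq v$. Finally, it crosses $w$ fewer times than $a_v$ does, since it loses the crossing at $p$ and gains none. So replacing $a_v$ by $a'$ gives a drawing with fewer crossings. The old and new images of each simplex of $K$ lie in a common simplex of $A_\tau$, so the two maps are linearly homotopic. ∎

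**Lemma 4.** *If $B(S_\sigma)$ is $(c-\dim\sigma)$-connected for every nonempty simplex $\sigma$ of $A$, then $Y$ is $c$-connected.*

*Proof.* By Lemma 3, $A$ and all the $A_\tau$ are contractible. So Lemma 1, applied to $A\subset Z$, shows that $Z$ is $c$-connected.

Let $\sigma$ be a nonempty simplex of $A$. Its arcs meet $\partial S$, so none lies in a cap. A bounding curve that misses $\sigma$ is nonperipheral. For $n\ge2$ this is (B2), and for $n=1$ it holds because a collar of $\partial S$ contains no essential arc. Thus Lemma 2 gives $Y_\sigma\cong B(S_\sigma)$. Now apply Lemma 1 to $Y\subset Z$. ∎

## 4. Proofs of the Proposition and the Theorem

A compact oriented surface with no closed component satisfies $\chi=2b_0-2g-n=b_0-b_1$, where $b_0,b_1$ are its Betti numbers. Cutting along a properly embedded arc raises $\chi$ by one. There are two cases.

- **(C1)** If the arc joins different boundary circles, then $n$ drops by one and $b_0$ is unchanged. So $g$ is unchanged and $b_1$ drops by one.
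- **(C2)** Otherwise $n$ rises by one and $b_0$ rises by zero or one. So $g$ and $b_1$ either both drop by one or are both unchanged.

**Proof of the Proposition.** We induct on $b_1(S)$. The complex $B(S)$ is the join of the complexes of the components of $S$, so by (F1) we may assume that $S$ is connected. If $g=0$ there is nothing to prove. If $g\ge1$ and $n=1$, then $B(S)$ is a cone by (B1).

Suppose that $g\ge1$ and $n\ge2$, and let $\sigma$ be a $k$-simplex of $A$. Cut along its $k+1$ arcs one at a time. The first cut is of type (C1), so
$$
b_1(S_\sigma)<b_1(S),\qquad \operatorname{genus}(S_\sigma)\ge g-k .
$$
By induction, $B(S_\sigma)$ is $(g-2-k)$-connected. By Lemma 4, $Y=B(S)$ is $(g-2)$-connected. ∎

**Proof of Theorem (1) for $n=1$.** If $\sigma$ is a $k$-simplex of $A$, then $S_\sigma$ has genus at least $g-k-1$. By the Proposition, $B(S_\sigma)$ is $(g-3-k)$-connected. By Lemma 4, $Y=\mathcal C_{\rm sep}(S)$ is $(g-3)$-connected. ∎

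**Proof of Theorem (1) for $n=0$.** Give $S$ a hyperbolic metric. It has only countably many simple closed geodesics, so some point $x$ lies on none of them. In both $S$ and $S\setminus\{x\}$, a separating circle represents a vertex of $\mathcal C_{\rm sep}$ exactly when it has positive genus on both sides. Hence we have simplicial maps
$$
\mathcal C_{\rm sep}(S)\longrightarrow\mathcal C_{\rm sep}(S\setminus\{x\})\longrightarrow\mathcal C_{\rm sep}(S),
$$
where the first takes geodesic representatives and the second fills in $x$. Their composite is the identity. By the case $n=1$, the complex $\mathcal C_{\rm sep}(S)$ is therefore a retract of a $(g-3)$-connected complex, and so is $(g-3)$-connected. ∎

**Proof of Theorem (2).** By (B2), $B(S)$ is a full subcomplex of $\mathcal C(S,P)$. Let $\sigma$ be a nonempty simplex of $\mathcal C(S,P)$ with no vertex in $B(S)$.

The complement of a cap is connected and contains $\partial S$, so a separating curve that lies in a cap is bounding. Hence no curve of $\sigma$ lies in a cap, and Lemma 2 gives $B(S)_\sigma\cong B(S_\sigma)$.

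Every curve of $\sigma$ separates $S$, so $S_\sigma$ has genus $g$. By the Proposition, $B(S)$ and all the $B(S)_\sigma$ are $(g-2)$-connected. By Lemma 1, so is $\mathcal C(S,P)$. ∎

**Remark.** The last argument makes no use of $P$ beyond (B2). For $g\ge1$ and $n\ge2$, it shows that every full subcomplex of $\mathcal C_{\rm sep}(S)$ containing all bounding curves is $(g-2)$-connected.
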